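\documentclass[onecolumn,pra]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\ad}{\mathrm{ad}}
\begin{document}
\title{Dyson-Schwinger equations with two couplings: all next-to$^{\{j\}}$-leading log expansions and the functions they require}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kr\"uger and Kreimer wrote the next-to$^{\{j\}}$-leading log expansion of a Dyson-Schwinger equation as a finite sum of periods times generating functions. With one coupling, powers and a single logarithm express these functions for all $j$.

We solve the corresponding problem for two couplings. For a non-degenerate one-loop flow, we give every order in closed form, in terms of iterated integrals of beta-function integrands. For generic one-loop exponents, exactly $p(0)+\ldots+p(j-1)$ new algebraically independent generating functions enter at order $j\geq2$, where $p$ counts partitions.

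For an individual theory, we give a three-loop criterion which forces a new transcendental function at every order, whatever the higher loops contribute. Yukawa theory with its vertex corrections and its quartic coupling meets the criterion. Hence no finite set of functions expresses its log-expansion algebraically. The same conclusion holds for generic theories with any number $n\geq2$ of couplings.
\end{abstract}
\maketitle

\section{Introduction and Results}

We first recall what is known about log-expansions. We then state our results as five claims, whose proofs fill the rest of the paper.

\subsection{Introduction}

A renormalized Green function is a triangular series in a coupling $\alpha$ and a scale logarithm $L$. Expanding in $\alpha$ at fixed $u=\alpha L$ gives its log-expansion. Kr\"uger and Kreimer \cite{KK} mapped a Dyson-Schwinger equation (DSE) to a Hopf algebra of words and wrote the order $\alpha^j$ as a finite sum of generating functions $\cM(u)$, multiplied by periods from at most $j+1$ loops. They computed these functions for $j\leq2$, for the photon in QED and for a truncation of Yukawa theory without vertex divergences. Systems of DSEs were left open.

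Courtiel and Yeats \cite{CY} reached all $j$ for single propagator equations by means of chord diagrams. Delage \cite{Delage} found the leading logs of systems with one coupling and posed the case of several couplings as a problem. Kr\"uger \cite{Kr} obtained all orders for one coupling from the renormalization group and corrected the commutator terms of \cite{KK}; see also \cite{IKT}. For two couplings, Fedoruk and Kazakov \cite{FK} recently treated the strong and top Yukawa couplings in the asymptotic regime, and observed that a special function appears beside the logarithms. We know of no earlier closed all-order formula for general two-coupling theories, and of no determination of the functions that it needs.

Consider a system of DSEs with couplings $g=(g_1,g_2)$, normalized so that each loop carries one power of $g$. Its running couplings $\bar g$ and a Green function $G$ obey \cite[Sec.~4]{Kr}
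\begin{equation}\label{rge}
\frac{\dd\bar g}{\dd L}=\sum_{k\geq0}\beta_k(\bar g),\qquad
\frac{\dd\log G}{\dd L}=\sum_{k\geq0}\gamma_k(\bar g),\qquad
\bar g|_{L=0}=\alpha\xi,\quad G|_{L=0}=1 .
\end{equation}
Here $\beta_k$ and $\gamma_k$ are the $(k+1)$-loop terms. They are homogeneous polynomials of degrees $k+2$ and $k+1$. Eq.~(\ref{rge}) is all that we use of the DSEs, and we allow arbitrary complex coefficients in it. The log-expansion is
\begin{equation}
\bar g=\alpha\sum_{j\geq0}\alpha^j\xi_j(u),\qquad G=\sum_{j\geq0}\alpha^jG_j(u).
\end{equation}
Series in $\alpha$ are formal throughout. Their coefficients are holomorphic near $u=0$.

Several of our tools come from elsewhere. The reduction in Section~\ref{sec:master} is akin to Str\'o\.zyna's normal forms for planar vector fields with quadratic leading part \cite{St}, which use periods of Schwarz-Christoffel integrals. Scheme changes for several couplings are studied in \cite{MZ}. Eq.~(\ref{Hm}) and its link to the Witt algebra are known from the center problem \cite{Br}. Our integrals are close to the iterated beta integrals of Hirose and Sato \cite{HS}. Detecting new functions through Lie algebras is the idea behind the Galois theory of higher variational equations \cite{MRS}.

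Section~\ref{sec:prelim} introduces letters and words. Section~\ref{sec:filt} filters Eq.~(\ref{rge}), and Section~\ref{sec:rel} proves Claims 1--3. The appendices treat Yukawa theory and more than two couplings.

\subsection{Results and Discussion}

We assume that the cubic form $g_1\beta_0^{(2)}-g_2\beta_0^{(1)}$ has three distinct linear factors, none of which vanishes at $\xi$. This is the generic situation. Let $r$ be one factor. Let $t$ be a linear form divided by $r$, chosen so that the other two factors vanish at $t=0$ and $t=1$. Then Eq.~(\ref{rge}) reads
\begin{equation}\label{rt}
\frac{\dd t}{\dd L}=\sum_{k\geq0}r^{k+1}D_k(t),\qquad
\frac{\dd\log r}{\dd L}=\sum_{k\geq0}r^{k+1}P_k(t),\qquad
\frac{\dd\log G}{\dd L}=\sum_{k\geq0}r^{k+1}C_k(t),
\end{equation}
with polynomials $D_k,P_k,C_k$. Since $r$ divides the cubic, $P_0$ has degree at most one. After rescaling $r$, we have
\begin{equation}
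D_0=t(1-t),\qquad P_0=\mu(1-t)-\nu t,\qquad w:=t^\mu(1-t)^\nu ,
\end{equation}
which defines the one-loop exponents $\mu,\nu$. Let $t_0$ be the initial value of $t$, and normalize $\alpha$ by $r|_{L=0}=\alpha w(t_0)$. The leading logs are $t=\tau(u)$ and $r=\alpha w(\tau(u))$, where $\tau$ inverts the incomplete beta function
\begin{equation}\label{U0}
u=U_0(t):=\int_{t_0}^t\frac{\dd t}{wD_0}.
\end{equation}
We use $\tau$ to identify functions of $u$ with functions of $t$. Let $K$ be the field generated over $\CC$ by all $t^A(1-t)^B$ with $A,B\in\CC$. Set
\begin{equation}
F_0=K(u),\qquad F_j=F_{j-1}(\xi_j,G_j),\qquad
\sum_{k\geq0}R_kr^k:=\frac{\sum_kP_kr^k}{\sum_kD_kr^k}.
\end{equation}
The field $F_0$ contains $\xi_0$ and $G_0$, so $F_j$ contains all orders up to $j$. Finally, $\oint$ denotes the integral over the Pochhammer loop around $0$ and $1$.

\medskip\noindent\textbf{Claim 1 (all orders).} {\it For every $j$, the functions $\xi_j$ and $G_j/G_0$ are polynomials in the iterated integrals $l_0$ and $h_i,l_i,z_i$, $1\leq i\leq j$, of Eq.~(\ref{hlz}), with coefficients in $\CC[t,1/D_0,w^{\pm1}]$. They are given explicitly by Eq.~(\ref{lagr}) and involve at most $j+1$ loops.}

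\medskip\noindent\textbf{Claim 2 (number of generating functions).} {\it Fix $\xi$ and $\beta_0$ with $\mu,\nu,\mu+\nu\notin\QQ$. Let $\cF_j$ be generated by the fields $F_j$ for all choices of $\beta_1,\beta_2,\ldots$ and $\gamma_0,\gamma_1,\ldots$. Then $\cF_j$ is a purely transcendental extension of $\cF_{j-1}$ of degree $N_j$, where $N_1=4$ and}
\begin{equation}
N_j=p(0)+p(1)+\ldots+p(j-1),\qquad j\geq2 .
\end{equation}

\noindent\textbf{Claim 3 (three-loop criterion).} {\it Suppose that neither $w^2$ nor $w^3$ is a rational function, and that
\begin{equation}\label{crit}
\oint wR_1\,\dd t\neq0,\qquad\oint w^2R_2\,\dd t\neq0 .
\end{equation}
These conditions do not depend on the renormalization scheme.
\begin{enumerate}
\item[(a)] For every $j\geq1$, a component of $\xi_j$ is transcendental over $F_{j-1}$.
\item[(b)] If none of $-\mu$, $-\nu$, $1+\mu+\nu$ is a positive integer, then $u$ and both components of all $\xi_1,\xi_2,\ldots$ are algebraically independent over $K$.
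\end{enumerate}}

\noindent\textbf{Claim 4 (Yukawa theory).} {\it Consider massless Yukawa theory in four dimensions with one real scalar, $N\geq1$ Dirac fermions and a quartic coupling. In any scheme and for every $j\geq1$, the order $j$ of the running quartic coupling is transcendental over $F_{j-1}$. The same holds for the fermion propagator at $j=1$, and at all $j\geq2$ with at most one exception.}

\medskip\noindent\textbf{Claim 5 (more couplings).} {\it Consider Eq.~(\ref{rge}) with $n\geq2$ couplings and $\xi\neq0$. If the coefficients of all $\beta_k$ are algebraically independent over $\QQ(\xi)$, then the $n$ components of all $\xi_3,\xi_4,\ldots$ are algebraically independent over $\CC(u)$.}

\begin{table}[h]
\centering
\begin{tabular}{clcc}
\hline\hline
$j$ & \textbf{New generating functions} & $N_j$ & \textbf{One coupling}\\
\hline
1 & $I(\omega_1),\ I(\omega_{-1}\omega_1),\ \log t,\ \log(1-t)$ & 4 & 1\\
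2 & $I(\omega_2),\ I(\omega_{-1}\omega_2)$ & 2 & 0\\
3 & $I(\omega_3),\ I(\omega_1\omega_2),\ I(\omega_{-1}\omega_3),\ I(\omega_{-1}\omega_2\omega_1)$ & 4 & 0\\
4 & $I(\omega_4),\ I(\omega_1\omega_3),\ I(\omega_2\omega_1\omega_1),\ I(\omega_{-1}\omega_4),$ & 7 & 0\\
 & $I(\omega_{-1}\omega_3\omega_1),\ I(\omega_{-1}\omega_2\omega_2),\ I(\omega_{-1}\omega_2\omega_1\omega_1)$ & & \\
\hline\hline
\end{tabular}
\caption{Generators of $\cF_j$ over $\cF_{j-1}$. Here $I$ is the iterated integral from $t_0$ to $\tau(u)$, and one may take $\omega_k=w^k\dd t/D_0$. The last column is the corresponding count for one coupling.}
\label{tab}
\end{table}

Claim 1 contains the equations of \cite{KK}. A theory with one coupling and $\beta_0\neq0$ satisfies our assumption once we adjoin a decoupled copy with a different nonzero initial value.

Claims 2--5 show that the known one-coupling picture is exceptional. There, $L=\int\dd\bar g/\beta(\bar g)$ is a Laurent series in $\bar g$ plus a multiple of $\log\bar g$, so one logarithm serves for all orders. With two couplings, the list of functions in Table~\ref{tab} never ends. For an individual theory, three loops can suffice to prove this, because the two integrals in Eq.~(\ref{crit}) give generators of the positive part of the Witt algebra.

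We do not treat degenerate cubics, we give no closed formula for three or more couplings, and we make no statement on summing over $j$.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Letters}

Let $\cO=\CC[t,1/t,1/(1-t)]$ and write $[A,B]=t^{A-1}(1-t)^{B-1}\dd t$. The module $t^A(1-t)^B\cO$ depends only on the class of $(A,B)$ in $(\CC/\ZZ)^2$. We call the differentials of its elements exact. They integrate to zero over the Pochhammer loop, whereas \cite[\S12.43]{WW}
\begin{equation}\label{poch}
\oint[A,B]=\frac{\text{nonzero constant}}{\Gamma(1-A)\Gamma(1-B)\Gamma(A+B)} .
\end{equation}
For each nonzero class, fix a representative with $A,B\notin\ZZ_{>0}$ and $A+B\notin\ZZ_{\leq0}$. Such a choice exists: if $A\notin\ZZ$, say, first choose $B$ and then add a large integer to $A$. We call $[A,B]$ the letter of the class. It is not exact, by Eq.~(\ref{poch}).

Every form in the class is a multiple of the letter plus an exact form. Indeed, expanding $\dd(t^A(1-t)^B)$ gives, for all $A,B$ and modulo exact forms,
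\begin{equation}
A\,[A,B]\equiv(A+B)[A+1,B],\qquad B\,[A,B]\equiv(A+B)[A,B+1].
\end{equation}
For our representative, these relations reduce $[A+m,B]$ and $[A,B+m]$ to $[A,B]$ for all $m\in\ZZ$, without division by zero. By partial fractions, these forms span the class.

The zero class has the two letters $\dd t/t$ and $\dd t/(1-t)$. Let $V_k$ be the span of the letters in the class of $w^k$. We have shown
\begin{equation}\label{split}
w^k\cO\,\dd t=V_k\oplus\dd(w^k\cO).
\end{equation}
If $w^k$ is not rational, $V_k$ is spanned by a single letter $\omega_k$, and the component of a form $\theta$ along it is $\oint\theta/\oint\omega_k$.

\subsection{Hopf algebra of words}
\label{sec:words}

Let $\mathcal H_W$ be the shuffle Hopf algebra on all letters, with empty word $\mathbb I$. Define iterated integrals by $I(\mathbb I)=1$ and $I(aW)=\int_{t_0}^ta\,I(W)$, for a letter $a$ and a word $W$. The map $I$ turns shuffles into products.

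{\it The integrals $I(W)$ are linearly independent over $K$.} By \cite[Thm.~1]{DDMS}, iterated integrals of forms defined over a differential field $K$ of germs are linearly independent over $K$ if and only if no nontrivial $\CC$-linear combination of the forms equals $\dd f$ with $f\in K$. Suppose that a finite combination $\sum x_aa$ of letters equals $\dd f$.

The function $f$ is single-valued along commutator loops. Integrate over the conjugate of the Pochhammer loop by an arbitrary loop $\Gamma$. This gives $\sum x_a\rho_a(\Gamma)\oint a=0$, where $a$ runs over the letters of nonzero classes and $\rho_a$ is the monodromy character of $a$. Distinct characters are linearly independent, so these $x_a$ vanish.

It remains to exclude $\dd f=x\,\dd t/t+x'\dd t/(1-t)$. Write $f=f_1/f_2$, where $f_1,f_2$ are finite linear combinations of powers $t^A(1-t)^B$. Group the terms $f_i=\sum_\rho f_{i,\rho}$ by their monodromy $\rho$ around $0$. After $m$ turns,
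\begin{equation}
\sum_\rho\rho^mf_{1,\rho}=(f+2\pi\mathrm{i}\,mx)\sum_\rho\rho^mf_{2,\rho}.
\end{equation}
The sequences $\rho^m$ and $m\rho^m$ are linearly independent, so $xf_2=0$ and $x=0$. Likewise $x'=0$. This proves the independence.

For a letter $a$, let $\delta_a$ remove the first letter of a word if that letter is $a$, and annihilate the word otherwise. The recursive definition of the shuffle shows that $\delta_a$ is a derivation. By the independence just proved, it defines a $K$-linear derivation of the field generated over $K$ by all $I(W)$. We abbreviate $\delta_k=\delta_{\omega_k}$.

We repeatedly use a standard fact. If some derivations vanish on a field $F$, and their values on certain elements form a matrix of rank $m$, then these elements generate an extension of $F$ of transcendence degree at least $m$.

\section{Filtrations in the renormalization group equation}
\label{sec:filt}

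\subsection{Derivation of the master differential equations}
\label{sec:master}

We take $t$ as the independent variable. Eq.~(\ref{rt}) becomes
\begin{equation}\label{tvar}
\dd\log r=\sum_{k\geq0}r^kR_k\,\dd t,\qquad
\dd L=\sum_{k\geq-1}r^kS_k\,\dd t,\qquad
\dd\log G=\sum_{k\geq0}r^kT_k\,\dd t .
\end{equation}
The functions $R_k,S_{k-1},T_k$ lie in $\cO$ and involve at most $k+1$ loops. In particular, $R_0\dd t=\dd\log w$, $S_{-1}=1/D_0$ and $T_0=C_0/D_0$. We substitute
\begin{equation}\label{subst}
r=wH\exp\Big(\sum_{k\geq1}\phi_kH^k\Big),\qquad
L=\Lambda+\sum_{k\geq-1}\psi_kH^k,\qquad
\log G=Z+\sum_{k\geq1}\chi_kH^k,
\end{equation}
with $\phi_k,\psi_k,\chi_k\in w^k\cO$. Our aim is to reach the master differential equations
\begin{equation}\label{master}
\dd\log H=\sum_{k\geq1}H^k\eta_k,\qquad
\dd\Lambda=\sum_{k\geq-1}H^k\sigma_k,\qquad
\dd Z=\sum_{k\geq0}H^k\kappa_k,\qquad
\eta_k,\sigma_k,\kappa_k\in V_k .
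\end{equation}
Set $\kappa_0=T_0\dd t$, which lies in $V_0$ because $\deg C_0\leq1$. Let $[H^k]$ extract a coefficient after inserting the series (\ref{subst}) for $r$. Eqs.~(\ref{subst},\ref{master}) imply Eq.~(\ref{tvar}) provided that
\begin{align}
\eta_k+\dd\phi_k&=[H^k]\sum_{i\geq1}r^iR_i\,\dd t-\sum_{i=1}^{k-1}i\phi_i\eta_{k-i},\nonumber\\
\sigma_k+\dd\psi_k&=[H^k]\sum_{i\geq-1}r^iS_i\,\dd t-\sum_{i=-1}^{k-1}i\psi_i\eta_{k-i},\label{rec}\\
\kappa_k+\dd\chi_k&=[H^k]\sum_{i\geq1}r^iT_i\,\dd t-\sum_{i=1}^{k-1}i\chi_i\eta_{k-i}.\nonumber
\end{align}
Each right-hand side lies in $w^k\cO\,\dd t$. In the first line it involves only $\phi_i,\eta_i$ with $i<k$, so Eq.~(\ref{split}) solves that line recursively. The other two lines are then solved in the same way. The objects $\eta_k,\phi_k,\sigma_{k-1},\psi_{k-1},\kappa_k,\chi_k$ involve at most $k+1$ loops.

When $w^k$ is not rational, we define the periods $b_k,s_k,c_k$ by
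\begin{equation}
\eta_k=b_k\omega_k,\qquad\sigma_k=s_k\omega_k,\qquad\kappa_k=c_k\omega_k,
\end{equation}
with $b_{-1}=c_{-1}=0$.

\subsection{Solution in the Hopf algebra of words}

Let $\varepsilon=H(t_0)=\alpha+O(\alpha^2)$. It is fixed by $\varepsilon\exp(\sum\phi_k(t_0)\varepsilon^k)=\alpha$. The values $\Lambda(t_0)$ and $Z(t_0)$ follow from Eq.~(\ref{subst}) with $L=\log G=0$. For $m\in\ZZ$, set $E_{m,0}=\mathbb I$ and
\begin{equation}\label{E}
E_{m,i}=\sum_{n\geq1}\ \sum_{\substack{k_1+\ldots+k_n=i\\ k_1,\ldots,k_n\geq1}}
m(m+k_1)\cdots(m+k_1+\ldots+k_{n-1})\;\eta_{k_1}\cdots\eta_{k_n}.
\end{equation}
Iterating the integrated form of $\dd(H^m)=m\sum_kH^{m+k}\eta_k$ gives
\begin{equation}\label{Hm}
H^m=\sum_{i\geq0}\varepsilon^{m+i}I(E_{m,i}).
\end{equation}
Hence Eq.~(\ref{master}) is solved by
\begin{equation}\label{sol}
\log\frac H\varepsilon=\sum_{j\geq1}\varepsilon^jh_j,\qquad
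\Lambda=\Lambda(t_0)+\sum_{j\geq0}\varepsilon^{j-1}l_j,\qquad
Z=Z(t_0)+\sum_{j\geq0}\varepsilon^jz_j,
\end{equation}
where
\begin{equation}\label{hlz}
h_j=\sum_{k=1}^jI(\eta_kE_{k,j-k}),\qquad
l_j=\sum_{k=-1}^{j-1}I(\sigma_kE_{k,j-1-k}),\qquad
z_j=\sum_{k=0}^jI(\kappa_kE_{k,j-k}).
\end{equation}
For example, if $w^2$ is not rational,
\begin{align}
h_1&=b_1I(\omega_1), & l_1&=I(\sigma_0)-s_{-1}b_1I(\omega_{-1}\omega_1),\nonumber\\
h_2&=b_2I(\omega_2)+b_1^2I(\omega_1\omega_1), & l_2&=s_1I(\omega_1)-s_{-1}b_2I(\omega_{-1}\omega_2).
\end{align}

\subsection{Derivations act as vector fields}
\label{sec:act}

We apply $\delta_a$ to Eq.~(\ref{sol}) coefficient by coefficient. Let $\langle a,\theta\rangle$ be the component of $\theta$ along the letter $a$. Eqs.~(\ref{Hm},\ref{hlz}) give $\delta_a\log H=\sum_k\langle a,\eta_k\rangle H^k$, and likewise for $\Lambda$ and $Z$. So $\delta_a$ acts on $(H,\Lambda,Z)$ as the vector field
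\begin{equation}\label{X}
X_a=\sum_kH^k\big(\langle a,\eta_k\rangle H\partial_H+\langle a,\sigma_k\rangle\partial_\Lambda+\langle a,\kappa_k\rangle\partial_Z\big).
\end{equation}
By the chain rule, a commutator of derivations acts as the commutator of their vector fields. We say that the $k$-th term of Eq.~(\ref{X}) has degree $k$. Degrees add under commutators.

\subsection{The periods}
\label{sec:periods}

We need three properties of the periods.

\emph{Low orders.} Eq.~(\ref{rec}) gives
\begin{equation}\label{low}
\eta_1+\dd\phi_1=wR_1\dd t,\qquad
\eta_2+\dd\big(\phi_2-\tfrac12\phi_1^2\big)=w^2R_2\dd t,\qquad
\kappa_1+\dd\chi_1=wT_1\dd t .
\end{equation}
So for non-rational $w^2$, Eq.~(\ref{crit}) says that $b_1b_2\neq0$.

\emph{Scheme independence.} A change of scheme is a formal substitution $g'=g+O(g^2)$, together with $G'=G\,e(\bar g)/e(g)$ for a series $e=1+O(g)$. It preserves $\beta_0$ and $\gamma_0$. We show that it preserves $b_1,b_2,c_1$.

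We have $r'=r(1+O(r))$ and $t'=t+O(r)$, with coefficients polynomial in $t$. Therefore $r$ and $\log G$ are expressed through $t,H',Z'$ by formulas of the shape (\ref{subst}), up to an additive constant in $Z'$. Moreover $t'=t+fH'+O(H'^2)$ with $f\in w\cO$. Since $\dd H'=O(H'^2)$, any form $\theta\in w^k\cO\,\dd t$ satisfies
\begin{equation}
\theta(t')=\theta(t)+H'\,\dd(f\theta/\dd t)+O(H'^2).
\end{equation}
Thus, as forms in $t$, the coefficients of $H'$ and $H'^2$ in $\dd\log H'$ and of $H'$ in $\dd Z'$ are $\eta_1',\eta_2',\kappa_1'$ plus exact forms. The derivation of Eq.~(\ref{low}) did not use that the forms lie in $V_k$, so it applies to these coefficients. By Eq.~(\ref{split}), the primed and unprimed periods agree.

\emph{Freeness.} Let $\mu,\nu,\mu+\nu\notin\QQ$. Then $w^k\dd t/D_0$ is not exact for $k\neq0$, by Eq.~(\ref{poch}). In particular $s_{-1}\neq0$. For $k\geq1$, make the following changes in turn.
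\begin{enumerate}
\item Add $x\,r^{k+1}g$ to $\beta_k$, with $x\in\CC$. This shifts $R_k$ by $x/D_0$.
\item Add $r^k\ell(t)\beta_0$ to $\beta_k$, with $\deg\ell\leq1$. This leaves $R_k$ fixed and shifts $S_{k-1}$ by $-\ell/D_0$.
\item Add $x\,r^{k+1}$ to $\gamma_k$. This shifts $T_k$ by $x/D_0$.
\end{enumerate}
None of them affects lower loop orders. Hence $\sigma_0\in V_0$ and all $b_k,s_k,c_k$ with $k\geq1$ can be prescribed arbitrarily.

\section{Relations for the log expansion}
\label{sec:rel}

\subsection{Proof of Claim 1}

Eqs.~(\ref{subst},\ref{sol}) give $r$, $G$ and $U:=\alpha L=\sum_j\alpha^jU_j(t)$ as series in $\alpha$ at fixed $t$, with $U_0$ as in Eq.~(\ref{U0}). It remains to solve $U=u$ for $t$. Let $\partial=wD_0\,\dd/\dd t$, the derivative with respect to $U_0$. For any series $f(\alpha,t)$, Lagrange inversion gives
\begin{equation}\label{lagr}
f\big|_{U=u}=\Big(f+\sum_{n\geq1}\frac{(-1)^n}{n!}\,\partial^{\,n-1}\big[(U-U_0)^n\,\partial f\big]\Big)\Big|_{t=\tau(u)} .
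\end{equation}
Only the terms $n\leq j$ contribute at order $\alpha^j$. The choices $f=t$, $\log(r/\alpha)$ and $\log G$ yield the whole log-expansion. We denote the resulting coefficients of $\alpha^j$ by $t_j$, $(\log r)_j$ and $(\log G)_j$.

Let $\mathcal R_j$ be the ring generated over $\cO[w^{\pm1}]$ by $l_0$ and the $h_i,l_i,z_i$ with $1\leq i\leq j$. Comparing Eqs.~(\ref{Hm},\ref{sol}) shows that $I(E_{m,i})$ is a polynomial in $h_1,\ldots,h_i$. So $\mathcal R_j$ is stable under $\partial$. It contains $U_j$, the order $j\geq1$ of each $f$ at fixed $t$, and the derivatives $wD_0$, $wP_0$, $wC_0$ of their order zero. Hence it contains $t_j$, $(\log r)_j$ and $(\log G)_j$ for $j\geq1$. Finally, $G_0=\exp z_0$ is a constant times $t^A(1-t)^B$ for some $A,B$. The loop count follows from Section~\ref{sec:master}. This proves Claim 1.

We record the terms that are new at order $j\geq1$. Modulo $\mathcal R_{j-1}$,
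\begin{equation}\label{tri}
U_j\equiv l_j-\psi_{-1}h_j,\qquad
t_j\equiv-wD_0U_j,\qquad
(\log r)_j\equiv h_j-wP_0U_j,\qquad
(\log G)_j\equiv z_j-wC_0U_j .
\end{equation}
These relations can be inverted over $K$, and $F_0=K(l_0)$. By induction,
\begin{equation}\label{fields}
F_{j-1}(\xi_j)=F_{j-1}(h_j,l_j),\qquad F_j=F_{j-1}(h_j,l_j,z_j).
\end{equation}

\subsection{Proof of Claim 2}

Here the letters $\omega_k$, $k\neq0$, are all distinct. Hence $\delta_k$ acts exactly as $H^k(b_kH\partial_H+s_k\partial_\Lambda+c_k\partial_Z)$.

\subsubsection{The generating functions}

For a partition $\pi$, possibly empty, let $|\pi|$ be the sum of its parts and $b^\pi$ the product of the corresponding $b_k$. For $k=-1$ and $k\geq1$, define
\begin{equation}
\cM_{k,\pi}=\sum_{(k_1,\ldots,k_n)}k(k+k_1)\cdots(k+k_1+\ldots+k_{n-1})\;I(\omega_k\omega_{k_1}\cdots\omega_{k_n}),
\end{equation}
summed over the distinct orderings of $\pi$, with $\cM_{k,\emptyset}=I(\omega_k)$. For $j\geq1$, Eq.~(\ref{hlz}) becomes a sum of periods times generating functions:
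\begin{gather}
h_j=\sum_{k+|\pi|=j}b_kb^\pi\cM_{k,\pi},\qquad z_j=\sum_{k+|\pi|=j}c_kb^\pi\cM_{k,\pi},\nonumber\\
l_j=s_{-1}\sum_{|\pi|=j}b^\pi\cM_{-1,\pi}+\sum_{k+|\pi|=j-1}s_kb^\pi\cM_{k,\pi}\quad(\text{plus }I(\sigma_0)\text{ if }j=1).\label{pM}
\end{gather}
All sums over $k$ have $k\geq1$. The periods are free, so Eq.~(\ref{fields}) shows that $\cF_j$ is generated over $\cF_{j-1}$ by
\begin{enumerate}
\item[(i)] the $p(0)+\ldots+p(j-1)$ functions $\cM_{k,\pi}$ with $k\geq1$ and $k+|\pi|=j$,
\item[(ii)] the $p(j)$ functions $\cM_{-1,\pi}$ with $|\pi|=j$,
\end{enumerate}
and, if $j=1$, by $\log t$ and $\log(1-t)$.

For $j=1$, the derivations $\delta_1$, $[\delta_1,\delta_{-1}]$ and those of the two logarithmic letters vanish on $\cF_0=K(I(\omega_{-1}))$. They have rank four on the four generators, so $N_1=4$. From now on let $j\geq2$.

\subsubsection{The upper bound}

The function $\cM_{-1,(1,\ldots,1)}$ vanishes, since it contains the factor $-1+1$.

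Next, let $J=\varepsilon\partial_\varepsilon\log H=1+\sum_ii\varepsilon^ih_i$. Differentiating Eq.~(\ref{master}) with respect to $\varepsilon$ gives $\dd\log J=\sum_kkH^k\eta_k$, and $J(t_0)=1$. Integrate, and compare the coefficients of $\varepsilon^jb^\varrho$ for a partition $\varrho$ of $j$. This yields
\begin{equation}
\sum_{k\in\varrho}(j-k)\,\cM_{k,\varrho\setminus k}\in\cF_{j-1},
\end{equation}
where $k$ runs over the distinct parts and $\varrho\setminus k$ omits one copy of $k$. For each of the $p(j)-1$ partitions $\varrho\neq(j)$, this eliminates one generator of type (i). In total $p(j)$ generators drop out, and $N_j$ remain.

\subsubsection{The lower bound}

It suffices to find derivations that vanish on $\cF_{j-1}$ and have rank $N_j$ on the generators. We use iterated commutators of the $\delta_k$ whose positive indices form a partition $\varrho$ of $j$, and in which $\delta_{-1}$ occurs at most once. Such a commutator removes exactly these letters from the front of a word. It vanishes on $\cF_{j-1}$, where the positive indices of any word in a generator sum to less than $j$. It also annihilates all generators (i) and (ii), except those made of exactly its letters. So we can treat each multiset of letters separately.

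For type (ii), let $\varrho\neq(1,\ldots,1)$ and order its parts so that $k_1\geq2$. The derivation $\ad\,\delta_{k_n}\cdots\ad\,\delta_{k_1}(\delta_{-1})$ acts as
\begin{equation}
-s_{-1}b^\varrho\,(k_1-1)(k_1+k_2-1)\cdots(k_1+\ldots+k_{n-1}-1)\,H^{j-1}\partial_\Lambda .
\end{equation}
The numerical factor is nonzero. By Eq.~(\ref{pM}), the derivation does not annihilate $\cM_{-1,\varrho}$.

For type (i), let $\varrho$ have $d$ distinct parts. If $\varrho=(j)$, then $\delta_j$ gives rank one. Otherwise we need rank $d-1$, so we may assume $d\geq2$. A commutator $\delta$ with indices $\varrho$ defines a vector $x\in\CC^d$ with entries $x_k=\delta\cM_{k,\varrho\setminus k}$. Let $\cV_\varrho$ be the span of these vectors, and put $\bar x=\sum_kx_k$. By Eq.~(\ref{pM}), the $H$- and $Z$-components of the vector field of $\delta$ are
\begin{equation}
b^\varrho H^j\Big(\bar x\,H\partial_H+\sum_kx_k\frac{c_k}{b_k}\,\partial_Z\Big).
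\end{equation}
Hence commuting with $\delta_k$ maps $x'\in\cV_{\varrho\setminus k}$ to the vector $x\in\cV_\varrho$ given by
\begin{equation}\label{br}
x=(j-k)x'-k\bar x'\,\mathbf e_k,\qquad\bar x=(j-2k)\bar x',
\end{equation}
where $\mathbf e_k$ is a unit vector. This map is injective if $j\neq2k$, and also if $k$ is not a part of $\varrho\setminus k$. We prove $\dim\cV_\varrho\geq d-1$ by induction on the number of parts.

If $\varrho=(k,m)$ with $k\neq m$, then $\cV_\varrho$ contains $m\mathbf e_m-k\mathbf e_k\neq0$. If a part $k$ is repeated, then $j>2k$ and $\varrho\setminus k$ still has $d$ distinct parts, so injectivity gives the bound.

In the remaining case, all parts are distinct and $d\geq3$. Suppose $\dim\cV_\varrho\leq d-2$. For each $k$, the image of $\cV_{\varrho\setminus k}$ has dimension at least $d-2$, so it equals $\cV_\varrho$. By Eq.~(\ref{br}), every $x\in\cV_\varrho$ then obeys
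\begin{equation}
(j-2k)x_k+k\bar x=0\qquad\text{for all }k\in\varrho .
\end{equation}
At most one part equals $j/2$, so $\bar x=0$ forces $x=0$. Hence $\dim\cV_\varrho\leq1$. This means that $d=3$ and that there is a solution with $\bar x=1$. The numbers $y_i=j-2k_i$ are then nonzero, and $\sum_ik_i/y_i=-1$. Since $\sum_iy_i=j$, this is equivalent to $(\sum y_i)(\sum1/y_i)=1$. But
\begin{equation}
\Big(\sum_iy_i\Big)\Big(\sum_i\frac1{y_i}\Big)-1=\frac{(y_1+y_2)(y_1+y_3)(y_2+y_3)}{y_1y_2y_3}=\frac{8k_1k_2k_3}{y_1y_2y_3}\neq0 .
\end{equation}
This contradiction completes the induction. The $N_j$ remaining generators are therefore algebraically independent over $\cF_{j-1}$, which proves Claim 2.

\subsection{Proof of Claim 3}

Section~\ref{sec:periods} shows that the hypotheses are scheme independent and mean $b_1b_2\neq0$. Two letters $\omega_k,\omega_{k'}$ coincide only if $w^{k-k'}$ is rational, hence only if $k=k'$ or $|k-k'|\geq4$. So for $k=-1,1,2$, the derivation $\delta_k$ acts as
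\begin{equation}
H^k(b_kH\partial_H+s_k\partial_\Lambda+c_k\partial_Z)+\text{terms of degree at least }k+4 .
\end{equation}
We have the Witt relations $[H^{k+1}\partial_H,H^{m+1}\partial_H]=(m-k)H^{k+m+1}\partial_H$. Let $\delta^{(1)}=\delta_1/b_1$. For $j\geq2$, a suitable multiple $\delta^{(j)}$ of $(\ad\,\delta_1)^{j-2}\delta_2$ can then be chosen so that, for all $j\geq1$, $\delta^{(j)}$ acts as
\begin{equation}\label{dj}
H^j\big(H\partial_H+s^{(j)}\partial_\Lambda+c^{(j)}\partial_Z\big)+\text{higher degrees},\qquad
c^{(j)}=(2-j)\frac{c_1}{b_1}+(j-1)\frac{c_2}{b_2},
\end{equation}
for some constant $s^{(j)}$. The formula for $c^{(j)}$ holds because the fields $H^k(H\partial_H+(x+kx')\partial_Z)$ satisfy the Witt relations for any fixed $x,x'$.

Comparing powers of $\varepsilon$ in Eq.~(\ref{sol}), we find that $\delta^{(j)}$ vanishes on $F_{j-1}$ and that
\begin{equation}\label{val}
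\delta^{(j)}h_j=1,\qquad\delta^{(j)}l_j=0,\qquad\delta^{(j)}z_j=c^{(j)} .
\end{equation}
So $h_j$ is transcendental over $F_{j-1}$. With Eq.~(\ref{fields}), this proves (a).

The hypothesis of (b) says that $\dd t/(wD_0)=[-\mu,-\nu]$ is not exact, by Eq.~(\ref{poch}). Thus $s_{-1}\neq0$ and $\delta_{-1}u=s_{-1}$, so $u$ is transcendental over $K$. Put
\begin{equation}
\tilde\delta^{(1)}=[\delta_1,\delta_{-1}],\qquad
\tilde\delta^{(j)}=(\ad\,\delta_1)^{j-2}[\delta_2,\delta_{-1}]\quad(j\geq2).
\end{equation}
Since $[H^{k+1}\partial_H,H^m\partial_\Lambda]=mH^{k+m}\partial_\Lambda$, the derivation $\tilde\delta^{(j)}$ acts as a nonzero multiple of $H^{j-1}\partial_\Lambda$, plus terms of degree at least $j+3$. It vanishes on $F_{j-1}$, $h_j$ and $z_j$, but not on $l_j$. Together with Eq.~(\ref{val}), this makes $h_j$ and $l_j$ algebraically independent over $F_{j-1}$. By Eq.~(\ref{fields}), so are the two components of $\xi_j$. This proves (b).

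\appendix

\section{Relations for the log-expansion of Yukawa theory}

\subsection{Input from three loops}

Let $y$ be the squared Yukawa coupling and $\lambda$ the quartic coupling. We take the $\overline{\mathrm{MS}}$ functions from \cite[Eqs.~(23)--(30)]{Zerf}:
\begin{align}
\beta_y&=(2N+3)y^2+\big[24y\lambda(\lambda-y)-(6N+\tfrac98)y^3\big]+\big[\tfrac14(54N+57)\zeta(3)y^4+\ldots\big],\nonumber\\
\beta_\lambda&=36\lambda^2+4Ny\lambda-Ny^2+\big[4Ny^3+7Ny^2\lambda-72Ny\lambda^2-816\lambda^3\big]\nonumber\\
&\quad+\big[\zeta(3)(20736\lambda^4+972Ny^2\lambda^2-117Ny^3\lambda-12Ny^4)+\ldots\big],\\
\gamma&=\tfrac12y-\tfrac1{16}(12N+1)y^2 .\nonumber
\end{align}
The dots stand for three-loop terms with rational coefficients, and higher orders are omitted. Here $\gamma$ is the fermion anomalous dimension. Other conventions for the sign of $\gamma$ or the normalization of $L$ replace $G$ by a power or rescale $u$, which does not affect Claim 4.

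We use the coordinates $y$ and $v=36\lambda/y$. They differ from $r$ and $t$ by a constant factor and an affine map, under which our formulas keep their form. We find
\begin{gather}
P_0=2N+3,\qquad D_0=v^2+(2N-3)v-36N,\qquad C_0=\tfrac12,\qquad C_1=-\tfrac1{16}(12N+1),\nonumber\\
P_1=\tfrac1{54}v^2-\tfrac23v-6N-\tfrac98,\qquad D_1=-\tfrac{35}{54}v^3+O(v^2).
\end{gather}
The coefficient of $\zeta(3)$ is constant in $P_2$ and equals $\frac49v^4+O(v^2)$ in $D_2$.

The roots $v_\pm$ of $D_0$ satisfy $v_+-v_-=\sqrt\Delta$, with $\Delta=P_0^2+60(P_0-3)$. So the cubic is non-degenerate. As always, we assume that the initial point is off its zeros: $y\neq0$ and $v_0\neq v_\pm$. We have
\begin{equation}
w=\Big(\frac{v-v_+}{v-v_-}\Big)^{1/\vartheta},\qquad\vartheta=\frac{\sqrt\Delta}{P_0}>1,\qquad\frac1w=\frac1{w(v_0)}-P_0u .
\end{equation}

\subsection{Proof of Claim 4}

If $w^2$ or $w^3$ were rational, $\vartheta$ would be $2$, $3$ or $3/2$. Then $P_0$ would be a root of $x^2-20x+60$, $2x^2-15x+45$ or $x^2-48x+144$. None of these has an integer root.

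The function $w$ is holomorphic at $v=\infty$, with rational Taylor coefficients. Let $\Res$ extract the coefficient of $1/v$ there. It vanishes on derivatives, so a form with nonzero $\Res$ is not exact. From $w=1-P_0/v+\ldots$ we get
\begin{equation}
\frac w{D_0}=\frac1{v^2}\Big(1-\frac{4N}v+\ldots\Big),\qquad
\frac{w^2}{D_0^2}=\frac1{v^4}\Big(1-\frac{8N}v+\ldots\Big).
\end{equation}
In particular, $\Res(wP_1/D_0)=-2(N+9)/27$. Now
\begin{equation}
R_1=\frac{P_1}{D_0}-\frac{P_0D_1}{D_0^2},\qquad
R_2=\frac{P_2}{D_0}-\frac{P_0D_2}{D_0^2}-\frac{R_1D_1}{D_0},
\end{equation}
and therefore
\begin{equation}
\Res(wR_1)=-\frac{2(N+9)}{27}+\frac{35}{54}P_0=\frac{22N+23}{18},\qquad
\Res(w^2R_2)\in\QQ+\frac{32}9N(2N+3)\,\zeta(3).
\end{equation}
The first number is positive. The second is nonzero because $\zeta(3)$ is irrational \cite{Ap}. Hence $b_1b_2\neq0$. In the same way,
\begin{equation}
\Res\Big(w\Big(T_1-\frac{C_0}{P_0}R_1\Big)\Big)=\Res\Big(\frac w{D_0}\Big(C_1-\frac{C_0}{P_0}P_1\Big)\Big)=\frac{N+9}{27P_0}\neq0,
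\end{equation}
so $c_1/b_1\neq C_0/P_0$. By Section~\ref{sec:periods}, both conclusions hold in every scheme.

The form $\dd v/(wD_0)$ is exact, with $\psi_{-1}=-1/(P_0w)$. Eqs.~(\ref{tri},\ref{val}) give
\begin{equation}
\delta^{(j)}(\log y)_j=0,\qquad\delta^{(j)}v_j=-\frac{D_0}{P_0},\qquad\delta^{(j)}(\log G)_j=c^{(j)}-\frac{C_0}{P_0}.
\end{equation}
Since $\lambda=yv/36$, the derivation $\delta^{(j)}$ maps the order $j$ of $\lambda$ to $-wD_0/(36P_0)\neq0$. By Eq.~(\ref{dj}), $\delta^{(j)}(\log G)_j$ is an affine function of $j$ that is nonzero at $j=1$. It vanishes for at most one $j$. As $\delta^{(j)}$ vanishes on $F_{j-1}$, Claim 4 follows.

\subsection{Next-to-leading log expansion}

We display the first new function, using the $\overline{\mathrm{MS}}$ coefficients. Integrating $\dd(1/y)/\dd L=-P_0-yP_1-\ldots$ gives $(\log y)_1=w\int_{v_0}^vP_1\,\dd v/D_0$. Moreover,
\begin{equation}
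\log G=\frac{C_0}{P_0}\log\frac y{y|_{L=0}}+\alpha\int_{v_0}^v\Big(C_1-\frac{C_0}{P_0}P_1\Big)\frac{w\,\dd v}{D_0}+O(\alpha^2).
\end{equation}
We reduce the last integral with $\dd(wv)=w(v^2+4Nv-36N)\,\dd v/D_0$ and $v=v_-+\sqrt\Delta/(1-w^\vartheta)$. The result is $G_0=(w/w(v_0))^{1/(2P_0)}$ and
\begin{align}
\frac{G_1}{G_0}={}&\frac w{2P_0}\int_{v_0}^v\frac{P_1\,\dd v}{D_0}
+\Big[\Big(\frac{C_1}{P_0}+\frac{128N+27}{48P_0^2}-\frac v{108P_0}\Big)w\Big]_{v_0}^v\nonumber\\
&+\frac{N+9}{27P_0^2}\Big[v_-w+\sqrt\Delta\;w\;{}_2F_1\Big(1,\frac1\vartheta;1+\frac1\vartheta;w^\vartheta\Big)\Big]_{v_0}^v .
\end{align}
The first line is elementary. The hypergeometric term has no counterpart in the truncated equation of \cite{KK}. For one fermion, $\vartheta=\sqrt{145}/5$.

\section{More than two couplings}

We prove Claim 5. Fix $J$ and $d$, and consider all monomials of degree at most $d$ in $u$ and the components of $\xi_3,\ldots,\xi_J$. Their Taylor coefficients in $u$ are polynomials over $\QQ(\xi)$ in the coefficients of the $\beta_k$. The monomials are linearly independent exactly when some maximal minor of the matrix of Taylor coefficients is nonzero.

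It therefore suffices to find, for each $J$ and $d$, one theory in which they are independent. Its initial vector may be any nonzero vector, since a linear change of couplings moves it to $\xi$ and preserves the span of the monomials.

For $n=2$, take $\mu,\nu,\mu+\nu\notin\QQ$ and $b_1=b_2=1$, which Section~\ref{sec:periods} allows. Then Claim 3(b) applies.

For $n=3$, choose in addition $c_3=1$ and $b_3=s_3=0$. Adjoin a third coupling with $\dd\bar g_3/\dd L=\bar g_3\sum_k\gamma_k(\bar g_1,\bar g_2)$, so that $\bar g_3=g_3G$. For $j\geq3$, the derivation $(\ad\,\delta_1)^{j-3}\delta_3$ acts as a nonzero multiple of $H^j\partial_Z$. It vanishes on $F_{j-1}$, $h_j$ and $l_j$, but not on $z_j$. Together with $\delta^{(j)}$ and $\tilde\delta^{(j)}$, it shows that $h_j,l_j,z_j$ are algebraically independent over $F_{j-1}$. By Eq.~(\ref{fields}), so are $G_j$ and the two components of $\xi_j$.

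For $n\geq4$, write $n=n'+n''$ with $n',n''\geq2$. By induction, there are theories with $n'$ and $n''$ couplings whose functions of order $j\geq3$ form families $f'(u)$ and $f''(u)$, each algebraically independent over $\CC(u)$. Take the decoupled sum, with the second $\beta$-function multiplied by $x\in\CC$. Its functions are $f'(u)$ and $f''(xu)$.

Suppose that the monomials were linearly dependent for every $x$. Then all maximal minors would vanish as polynomials in $x$, and there would be a nontrivial relation with coefficients in $\CC[x]$. Substituting $x=u'/u$ would give a nontrivial polynomial relation among $u$, $f'(u)$, $u'$ and $f''(u')$. This is impossible, because $u$ and $u'$ are independent variables. Hence some $x$ gives the required theory, and Claim 5 follows.

\end{document}
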